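\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Minimum dilatation of braids]
{The minimum dilatation of braids with at most eight strands, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E30. Secondary: 37D40}
\keywords{pseudo-Anosov homeomorphisms, braids, dilatation}

\begin{abstract}
We give a short proof of the theorem of Lanneau and Thiffeault on the least
dilatation of a pseudo-Anosov braid with $3\le n\le 8$ strands. Their computer
search is replaced by an inequality that holds whenever the separatrices of
some fixed point have period one or two.
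\end{abstract}

\maketitle

\section{Introduction}

The least dilatation $\delta_n$ of a pseudo-Anosov braid on $n$ strands is now
known for most $n$. The value of $\delta_3$ is classical, and train track
automata gave $\delta_4$~\cite{SKL} and $\delta_5$~\cite{HS}. Lanneau and
Thiffeault~\cite{LT} reached $n=8$ with the Lefschetz formula. Tsang and
Zeng~\cite{TZ} settled all but six of the larger values by a computer-assisted
study of train tracks; for $n\le 8$ their lower bound is $14.5^{1/n}$, which is
not sharp. (Recent work of Guo on the punctured disc, which we have not seen,
is mentioned in~\cite{BL26}.) This note gives a new proof of the result
of~\cite{LT}. Write $\sigma_i$ for the Artin generators of $B_n$, and
$\Delta=\sigma_1\cdots\sigma_{n-1}$.

\begin{Theorem}[Lanneau--Thiffeault]\label{thm:main}
Let $3\le n\le 8$. Then $\delta_n$ equals the largest root $\lambda_n$ of the
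polynomial below, and it is attained by the braid shown, in the stratum shown.
\begin{center}\upshape
\begin{tabular}{lllll}
\hline
$n$ & $\lambda_n\simeq$ & polynomial & braid & stratum\\
\hline
3 & 2.61803 & $X^2-3X+1$ & $\sigma_1\sigma_2^{-1}$ & $(-1;-1^3)$\\
4 & 2.29663 & $X^4-2X^3-2X+1$ & $\sigma_1\sigma_2\sigma_3^{-1}$ & $(-1;-1^4,1)$\\
5 & 1.72208 & $X^4-X^3-X^2-X+1$ & $\sigma_1\sigma_2\sigma_3\Delta\sigma_3^{-1}$ & $(1;-1^5)$\\
  &         &                   & $\Delta^3\sigma_1^{-2}$ & $(0;-1^5,1)$\\
6 & 1.72208 & $X^4-X^3-X^2-X+1$ & $\sigma_2\sigma_1\sigma_2\sigma_1\Delta^2$ & $(0;-1^5,1)$\\
7 & 1.46557 & $X^7-2X^4-2X^3+1$ & $\sigma_4^{-2}\Delta^2$ & $(2;-1^7,1)$\\
8 & 1.41345 & $X^8-2X^5-2X^3+1$ & $\sigma_2^{-1}\sigma_1^{-1}\Delta^5$ & $(3;-1^8,1)$\\
\hline
\end{tabular}
\end{center}
\end{Theorem}

Strata are defined in Section~\ref{sec:sphere}. There are two rows for $n=5$
because the main table of~\cite{LT} pairs the first braid with the second
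stratum; the appendix of that paper agrees with the table above. The minimizing
braids belong to families studied in~\cite{HK,Venzke,KT}.

The proof in~\cite{LT} lists by computer the polynomials with a small Perron
root and tests them against every stratum. For $n=8$ this involves $19$ strata
and up to $1096$ polynomials per stratum. We keep the double cover and the
Lefschetz formula of~\cite{LT}, but need no list of polynomials. The new step,
Proposition~\ref{prop:key}, shows that the dilatation is large if the
separatrices of a fixed point have period $1$ or $2$. When the double cover has
genus at least $3$, this leaves six configurations of singularities for all
$n\le 8$ together, and each takes a few lines.

That a fixed separatrix forces a large dilatation is an idea used by
Tsai~\cite{Tsai} and by Boissy and Lanneau~\cite{BL12}, and short periodic
orbits play a similar part in~\cite{TZ}. Our argument adapts the lobes of
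homoclinic tangles, whose transit times bound entropy from below in work of
Rom-Kedar~\cite{RK}, following Easton~\cite{Easton}. For a pseudo-Anosov map
each lobe contains a puncture, so the transit times are at most the number of
strands.

Section~\ref{sec:prelim} collects standard facts and outlines the proof.
Section~\ref{sec:key} proves the inequality, and
Sections~\ref{sec:34}--\ref{sec:8} deduce the lower bounds. The braids of the
table are checked in the appendix.

\section{Preliminaries}\label{sec:prelim}

The facts about pseudo-Anosov homeomorphisms recalled here can be found
in~\cite{FLP,Thurston}.

\subsection{Braids and singularities}\label{sec:sphere}

Collapse the boundary of the disc to a point $\infty$. A pseudo-Anosov
$n$-braid then gives an orientation-preserving pseudo-Anosov homeomorphism $h$
of the sphere. It multiplies lengths along unstable leaves by the dilatation
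$\lambda$, and divides lengths along stable leaves by $\lambda$.

A periodic point with $p$ \emph{prongs} has $p$ stable and $p$ unstable
\emph{separatrices}. It is a \emph{pole} if $p=1$, \emph{regular} if $p=2$, and
a \emph{zero} if $p\ge3$. Its \emph{degree} is $p-2$. The \emph{stratum} lists
the degree of $\infty$ and then those of the other singularities, with
multiplicities as exponents. Poles occur only at the punctures and at $\infty$,
so
\begin{equation}\tag{$H_n$}
h\text{ fixes }\infty\text{ and has at most $n$ poles other than }\infty .
\end{equation}

Every separatrix is dense and meets no periodic point after leaving its origin.
A leaf that is not periodic under $h$ contains no singularity, and both of its
halves are dense. By the Gauss--Bonnet formula, the degrees add up to $-4$ on
the sphere. They add up to $-1$ in a disc bounded by a stable arc and an
unstable arc, both free of singularities, that meet in two convex corners. Such
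a disc therefore contains a pole.

\subsection{Fixed points}

At a fixed point with $p$ prongs, $h$ acts on the unstable separatrices as a
rotation. Its order $r$, a divisor of $p$, is the \emph{order} of the fixed
point. The Lefschetz index is $1$ minus the number of fixed unstable
separatrices: it is $1-p$ if $r=1$, and $1$ otherwise. On the sphere the
indices add up to $2$, which gives the following.

\begin{Lemma}\label{lem:two}
At least two fixed points of $h$ have order greater than $1$. If none has order
$1$, then $h$ has exactly two fixed points.
\end{Lemma}

\subsection{Orientating double cover}

Let $S$ be the double cover of the sphere branched at the points with an odd
number of prongs. There are $2g+2$ such points, where $g\ge1$ is the genus of
$S$. The foliations become orientable on $S$; let $\phi$ be the lift of $h$
that preserves their orientations. Then $\lambda$ is a simple eigenvalue of
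$\phi_*$ on $H_1(S,\mathbb R)$, and all other eigenvalues have smaller modulus
(see~\cite[Theorem~5.3]{McMullen}).

The characteristic polynomial $P$ of $\phi_*$ is reciprocal. Define $T_k$ by
$T_k(X+X^{-1})=X^k+X^{-k}$, so that $T_1=Y$, $T_2=Y^2-2$ and $T_3=Y^3-3Y$. If
$P=1+a_1X+a_2X^2+\cdots$, then $P(X)=X^gQ(X+X^{-1})$ with
\[
Q=T_g+a_1T_{g-1}+\dots+a_{g-1}T_1+a_g\in\mathbb Z[Y].
\]
Throughout we put $y=\lambda+\lambda^{-1}>2$. The dominance of $\lambda$ shows
that
\begin{gather}
y\text{ is a simple root of $Q$, and the other roots have modulus less than }y,
\label{eq:dom}\\
\Tr\phi_*^2\le g\,T_2(y).\label{eq:trace}
\end{gather}

\subsection{The Lefschetz formula}\label{sec:lef}

We use the formula in its usual product form. Consider a periodic orbit of
$\phi$ of period $d$, whose points have $p$ prongs and have order $s$ as fixed
points of $\phi^d$. Call $(1-X^{ds})^{p/s}/(1-X^d)$ the \emph{factor} of this
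orbit.

\begin{Lemma}\label{lem:product}
As a formal power series, $P(X)$ is $(1-X)^2$ times the product of the factors
of all periodic orbits of $\phi$. If this product is written as
\[
P(X)=\prod_{k\ge1}(1-X^k)^{e_k},\qquad e_k\in\mathbb Z,
\]
then $\Tr\phi_*^2=e_1+2e_2$.
\end{Lemma}

\begin{proof}
The Lefschetz formula for $\phi^k$ reads
\[
\Tr\phi_*^k=2+\#\{\text{unstable separatrices fixed by }\phi^k\}-\#\Fix(\phi^k).
\]
The unstable separatrices of an orbit form $p/s$ cycles of length $ds$. Now
substitute in
$P(X)=\det(1-X\phi_*)=\exp\bigl(-\sum_k\Tr(\phi_*^k)X^k/k\bigr)$.
\end{proof}

We need the factors that lie over three kinds of orbits of $h$.
\begin{enumerate}
\item[(a)] Poles and regular points lift to regular points. There $s=1$, since
$\phi$ preserves the orientation of the leaves. So they give only factors
$1-X^d$. A fixed pole gives $1-X$.
\item[(b)] An orbit of $d$ zeros with $p\in\{3,5\}$ prongs lifts to an orbit of
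$d$ points with $2p$ prongs, $p$ of them outgoing, so $s$ divides $p$. The
factor is $(1-X^d)^{2p-1}$ if $h^d$ fixes the separatrices, and
$(1-X^{dp})^2/(1-X^d)$ otherwise.
\item[(c)] At a fixed point with $p\in\{2,4\}$ prongs and order $p$, the map
$h$ reverses the local orientations of the foliation. So $\phi$ exchanges the
two lifts, and the factor is $(1-X^p)^2/(1-X^2)$.
\end{enumerate}

\subsection{Outline of the proof}

The appendix gives $\delta_n\le\lambda_n$. For the converse we show that
$(H_n)$ implies $\lambda\ge\lambda_n$. Covers of genus at most $2$ are handled
by the quadratic formula. In the other cases, if $\lambda<\lambda_n$, then
Section~\ref{sec:key} excludes fixed points of small order, and Gauss--Bonnet
leaves very few possibilities for the zeros. For each of them,
Lemma~\ref{lem:product} gives $e_1$ and bounds the other $e_k$ from below.
These bounds contradict~\eqref{eq:dom}.

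\section{Fixed points of order $1$ or $2$}\label{sec:key}

\begin{Proposition}\label{prop:key}
Suppose that $h$ has a fixed point $c$ of order $r\le2$, and at most $n$ poles
other than $c$. Then
\[
(\lambda^r-1)(\lambda^{n/2}-1)\ge4\qquad\text{or}\qquad
(\lambda^r-2)\lambda^n\ge3 .
\]
\end{Proposition}

We shall cut the unstable leaves along a stable segment at $c$ and compare the
lengths of the pieces. Put $\Lambda=\lambda^r$.

\subsection{An invariant segment}

Choose one stable and one unstable separatrix at $c$. If $r=2$, add their
images under $h$; the four separatrices are then alternately stable and
unstable around $c$. Arc length identifies the union of the chosen stable
separatrices with $[0,\infty)$ if $r=1$, and with $\mathbb R$ if $r=2$. Here
$c=0$, and $h(x)$ is $x/\lambda$ or $-x/\lambda$ respectively. In both cases
$h^r(x)=x/\Lambda$.

\begin{Lemma}
There is a segment $I$ with $h(I)\subset I$, of the form $[0,b]$ if $r=1$ and
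$[a,b]$ with $a<0<b$ if $r=2$, whose nonzero endpoints are the first returns to
$I$ of the chosen unstable separatrices.
\end{Lemma}

\begin{proof}
If $r=1$, let $b$ be the first return to $[0,1]$.

Let $r=2$. For $\lambda^{-1}\le t\le\lambda$, the segment $I_t=[-1,t]$
satisfies $h(I_t)\subset I_t$. Let $\nu(t)\in\{0,1,2\}$ count the chosen
unstable separatrices whose first return to $I_t$ is positive. Since
$h(I_\lambda)=I_{1/\lambda}$, we have $\nu(1/\lambda)=2-\nu(\lambda)$. As $t$
varies, each first return changes finitely often, and only when $t$ lies on the
separatrix concerned. So the two never change together, and $\nu(t)=1$ for some
$t$.

Let $a<0<b$ be the first returns to this $I_t$, and $I=[a,b]$. The interior of
the unstable arc from $c$ to $h^{-1}(a)$ avoids $h^{-1}(I_t)\supset I_t$. If
$h^{-1}(a)$ were less than $b$, it would therefore be a second positive first
return. So $h(b)\ge a$, and in the same way $h(a)\le b$.
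\end{proof}

Let $\Gamma$ be the union of $I$ and the unstable arcs from $c$ to these first
returns. If $r=1$, then $\Gamma$ is a simple closed curve; give its two
complementary regions the colours $1$ and $2$. If $r=2$, then $\Gamma$ is a
figure eight, each loop containing one half of $I$. Give colour $1$ to the two
regions bounded by a single loop, and colour $2$ to the third region.

The colour changes across $I$. Moreover $h$ takes each side of $I$ to a side of
the same colour, since it preserves or exchanges opposite sectors of $\Gamma$
at $c$. Let $m_i$ be the number of poles in regions of colour $i$. Then
$m_1+m_2\le n$.

\subsection{Chords}

A \emph{chord} is an arc of a non-periodic unstable leaf that meets $I$ exactly
in its two endpoints. Its interior avoids $\Gamma$, so it has a colour. The
iterates of a chord lie on different leaves, hence are disjoint.

Let $\gamma$ be a chord and $k\ge1$. Then $h^k(\gamma)$ is a succession of
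chords of alternating colours, which we call its \emph{pieces}. The first and
last pieces have the colour of $\gamma$. So either $h^k(\gamma)$ is a chord, or
it has at least three pieces and we say that it is \emph{cut}. The points where
it is cut lie in $I\setminus h^k(I)$.

A chord with endpoints $x,x'$ is \emph{narrow} if $\Lambda^{-1}<x'/x<\Lambda$,
and \emph{wide} otherwise. The ratio is never $\Lambda^{\pm1}$, because the
leaf is not periodic. Since $h^j(I)$ is an interval containing $0$,
\begin{equation}\label{eq:wide}
\text{a chord from $h^{j+r}(I)$ to $I\setminus h^j(I)$ is wide, for any }j\ge1.
\end{equation}

\begin{Lemma}\label{lem:wide}
If $\gamma$ is wide, then $h^r(\gamma)$ is cut, and one of its pieces is wide
and has the colour of $\gamma$.
\end{Lemma}

\begin{proof}
Let $x,x'$ be the endpoints of $\gamma$, with $|x'|\le|x|$. Either $xx'<0$, or
$0<x'/x<\Lambda^{-1}$. Slit the sphere along $I$ to get a disc. The sides of
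$I$ that have the colour of $\gamma$ form $r$ arcs of the boundary circle, and
one orientation of this circle runs away from $c$ along all of them. In both
cases, then, the endpoints of $\gamma$ and $h^r(\gamma)$ occur in the cyclic
order
\[
x'/\Lambda,\quad x',\quad x/\Lambda,\quad x .
\]
Two disjoint arcs in a disc cannot have linked endpoints, so $h^r(\gamma)$ is
cut.

If $xx'<0$, some piece of $h^r(\gamma)$ joins the two halves of $I$. It is
wide. Like $\gamma$, it lies in the only region adjacent to both halves. If
$0<x'/x<\Lambda^{-1}$, then $x'/\Lambda\in h^{2r}(I)$. The piece starting there
has the colour of $\gamma$, and is wide by~\eqref{eq:wide} with $j=r$.
\end{proof}

\begin{Lemma}\label{lem:narrow}
If $\gamma$ is narrow and has colour $i$, then $h^k(\gamma)$ is cut for some
$k\le m_i$.
\end{Lemma}

\begin{proof}
Let $J\subset I$ be the segment between the endpoints of $\gamma$; it does not
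contain $c$. The connected set $\Gamma\setminus J$ lies on one side of the
simple closed curve $\gamma\cup J$. Call the disc on the other side the
\emph{lobe} of $\gamma$. It meets $\Gamma$ only in $J$. Its two corners are
convex, so it contains a pole, which lies in a region of colour $i$.

Suppose that $\gamma,h(\gamma),\dots,h^{k-1}(\gamma)$ are chords. They are all
narrow and of colour $i$. The segments $h^j(J)$ are pairwise disjoint, because
$\gamma$ is narrow. So the $k$ lobes have disjoint boundaries, and no lobe
contains the boundary of another. Hence the lobes are disjoint, and $k\le m_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\beta_i$ be the infimum of the lengths $|\gamma|$ of chords of colour $i$,
and $\beta=\beta_1+\beta_2$. These numbers are positive, since $I$ is compact
and transverse to the unstable foliation. Let $\alpha$ be the infimum of the
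lengths of wide chords (with $\inf\emptyset=\infty$).

If $\gamma$ is wide, then by Lemma~\ref{lem:wide} the arc $h^r(\gamma)$ has a
wide piece and, besides it, a piece of each colour. So
$\Lambda|\gamma|\ge\alpha+\beta$, and
\begin{equation}\label{eq:alpha}
(\Lambda-1)\alpha\ge\beta .
\end{equation}

Now let $\gamma$ be any chord of colour $1$, and let $h^k(\gamma)$ be its first
iterate that is cut. If $k\le r$, then $\Lambda|\gamma|\ge2\beta_1+\beta_2$. If
$k>r$, then $\gamma$ is narrow by Lemma~\ref{lem:wide}, and $k\le m_1$ by
Lemma~\ref{lem:narrow}. In this case $h^k(\gamma)$ has its endpoints in
$h^{r+1}(I)$. It is cut only outside $h(I)$, because $h^{k-1}(\gamma)$ is a
chord. By~\eqref{eq:wide} its first and last pieces are wide, so
$\lambda^{m_1}|\gamma|\ge2\alpha+\beta_2$.

Taking the infimum over $\gamma$ and using~\eqref{eq:alpha}, we get
\[
(\Lambda-1)\beta_1\ge\beta\qquad\text{or}\qquad
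(\lambda^{m_1}+1)\beta_1\ge2\alpha+\beta\ge\frac{\Lambda+1}{\Lambda-1}\,\beta .
\]
Thus $(\lambda^{k_1}+1)\beta_1\ge\frac{\Lambda+1}{\Lambda-1}\beta$ for some
$k_1\in\{r,m_1\}$. The same holds for colour $2$, with some $k_2\in\{r,m_2\}$.
As $\beta_1+\beta_2=\beta$, it follows that
\[
\frac1{\lambda^{k_1}+1}+\frac1{\lambda^{k_2}+1}\le\frac{\Lambda-1}{\Lambda+1}.
\]
The function $k\mapsto1/(\lambda^k+1)$ is decreasing and convex for $k\ge0$. If
$(k_1,k_2)=(m_1,m_2)$, the left side is therefore at least
$2/(\lambda^{n/2}+1)$, which gives the first inequality of the proposition.
Otherwise one $k_i$ equals $r$ and the other is at most $n$ (note that $n\ge3$
by Gauss--Bonnet). The left side is then at least
$1/(\Lambda+1)+1/(\lambda^n+1)$, which gives the second.
\end{proof}

\subsection{The remaining configurations}

\begin{Corollary}\label{cor:types}
Let $6\le n\le8$, and suppose that $h$ satisfies $(H_n)$ and
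$\lambda<\lambda_n$. Then $h$ has at most $n$ poles and exactly two fixed
points. Both have order at least $2$, and at least $3$ if $n\ge7$.
\end{Corollary}

\begin{proof}
If $n=6$, then $\lambda<1.73$ and $\lambda^3<6$, so both inequalities of
Proposition~\ref{prop:key} fail for $r=1$. Since $\lambda_7<1.47$ and
$\lambda_8<\sqrt2$, for $n=7,8$ we have $\lambda^2<2.17$ and $\lambda^n<16$.
Both inequalities then fail for $r\le2$, because $1.17\cdot3<4$ and
$0.17\cdot16<3$.

Taking $c=\infty$ shows that $\infty$ is not a pole. So there are at most $n$
poles in all, and any fixed point can serve as $c$. Lemma~\ref{lem:two} ends
the proof.
\end{proof}

In this situation, let $2\le p\le p'$ be the numbers of prongs at the two fixed
points, and let $z$ be the total degree of the zeros that are not fixed. Call
$(p,p';z)$ the \emph{type} of $h$. By Gauss--Bonnet the number of poles is
\[
m=p+p'+z\le n .
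\]
Note that $z\ne1$, and that $z=2$ means one orbit of two $3$-pronged zeros.

Table~\ref{tab:types} lists the six types with $g\ge3$ that will occur. In each
of them the order of a fixed point equals its number of prongs, by
Corollary~\ref{cor:types}. The exponents are read off from (a)--(c) of
Section~\ref{sec:lef}. For example, in type $(3,4;0)$,
\[
P(X)=(1-X)^2\cdot\frac{(1-X^3)^2}{1-X}\cdot\frac{(1-X^4)^2}{1-X^2}\cdot
\bigl(\text{factors $1-X^d$ with $d\ge2$}\bigr).
\]

\begin{table}[htbp]
\begin{tabular}{cccrrr}
\hline
type & $m$ & $g$ & $e_1=$ & $e_2\ge$ & $e_3\ge$\\
\hline
$(3,3;0)$ & 6 & 3 & 0 & $0$ & 4\\
$(2,2;2)$ & 6 & 3 & 2 & $1$ & 0\\
$(3,4;0)$ & 7 & 3 & 1 & $-1$ & 2\\
$(4,4;0)$ & 8 & 3 & 2 & $-2$ & 0\\
$(3,5;0)$ & 8 & 4 & 0 & $0$ & 2\\
$(3,3;2)$ & 8 & 5 & 0 & $-1$ & 4\\
\hline
\end{tabular}
\medskip
\caption{The six types. In all of them $e_4\ge0$ and $e_5\ge0$.}
\label{tab:types}
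\end{table}

\section{Discs with $3$ and $4$ punctures}\label{sec:34}

The values of $y$ that correspond to $\lambda_3$, $\lambda_4$ and
$\lambda_5=\lambda_6$ are $3$, $1+\sqrt3$ and $\frac12(1+\sqrt{13})$.

\begin{Lemma}\label{lem:genus2}
If $g=1$, then $\lambda\ge\lambda_3$. If $g=2$, then $\lambda\ge\lambda_5$; if
moreover $e_1\ge2$ and $e_2\ge1$, then $\lambda\ge\lambda_4$.
\end{Lemma}

\begin{proof}
If $g=1$, then $y$ is an integer greater than $2$. If $g=2$, then
$Q=T_2-e_1Y+\binom{e_1}2-e_2$, so
\[
y=\tfrac12(e_1+\sqrt D),\qquad D=9+4e_2-(e_1-1)^2 .
\]
By~\eqref{eq:dom}, $e_1\ge1$ and $D\ge1$. For $e_1=1,2,3$, the condition $y>2$
forces $D\ge13,8,5$ respectively. For $e_1\ge4$ we have $y\ge\frac52$. In all
cases $y\ge\frac12(1+\sqrt{13})$.

Let $e_2\ge1$. For $e_1=2,3,4$ we get $D\ge12,9,4$ respectively, and for
$e_1\ge5$ we have $y\ge3$. In all these cases $y\ge1+\sqrt3$.
\end{proof}

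If $h$ has only four poles, it has no zeros. Then $g=1$ and
$\lambda\ge\lambda_3>\lambda_4$. This settles $n=3$.

For $n=4$ there remains the case of five poles, one of them $\infty$, and a
single $3$-pronged zero. Then $g=2$. By Lemma~\ref{lem:two} there is a regular
fixed point of order $2$. So (a)--(c) give $e_1\ge2+1-1=2$ and $e_2\ge1$,
whence $\lambda\ge\lambda_4$.

\section{Discs with $5$ and $6$ punctures}\label{sec:56}

Since $(H_5)$ implies $(H_6)$, we may take $n=6$. Suppose that
$\lambda<\lambda_6$, so that $y<2.31$. The types $(2,2;0)$, $(2,3;0)$ and
$(2,4;0)$ have $g\le2$ and are excluded by Lemma~\ref{lem:genus2}. The two
other types with $m\le6$ have $g=3$. In genus $3$, expanding the product for
$P$ up to $X^3$ gives
\begin{equation}\label{eq:genus3}
Q=\begin{cases}
Y^3-(3+e_2)Y-e_3 & \text{if }e_1=0,\\
Y^3-Y^2-3Y+2-e_2(Y-1)-e_3 & \text{if }e_1=1,\\
(Y-2)(Y^2-2-e_2)-e_3 & \text{if }e_1=2.
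\end{cases}
\end{equation}
If $e_1=0$, then $e_2\ne0$: otherwise $P$ would be a polynomial in $X^3$, with
three roots of modulus $\lambda$. If $e_1=2$, then $e_3\ne0$: otherwise $-y$
would be a root of $Q$.

\subsection*{Type $(3,3;0)$}
Here $e_1=0$, so $e_2\ge1$. As $e_3\ge4$, we get $Q(y)\le y(y^2-4)-4<0$, a
contradiction.

\subsection*{Type $(2,2;2)$}
Here $e_1=2$, so $e_3\ge1$. As $e_2\ge1$, we get $Q(y)\le(y-2)(y^2-3)-1<0$, a
contradiction.

\section{Disc with $7$ punctures}\label{sec:7}

The polynomials that define $\lambda_7$ and $\lambda_8$ are positive at $0$ and
negative at $1$. By Descartes' rule they have at most two positive roots. So
they are negative on $[1,\lambda_7)$ and $[1,\lambda_8)$ respectively.

Suppose that $(H_7)$ holds and $\lambda<\lambda_7$. Then $m=7$, by
Corollary~\ref{cor:types} and the case $n=6$. Since $p\ge3$, the type is
$(3,4;0)$. By~\eqref{eq:genus3}, with $e_1=1$, $e_2\ge-1$ and $e_3\ge2$,
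\[
Q(y)\le y^3-y^2-2y-1
=\frac{\lambda^7-2\lambda^4-2\lambda^3+1}{\lambda^3(\lambda+1)}<0,
\]
a contradiction.

\section{Disc with $8$ punctures}\label{sec:8}

Suppose that $(H_8)$ holds and $\lambda<\lambda_8<\sqrt2$. Then
\[
y<2.13,\qquad 2<T_2(y)<\tfrac52,\qquad T_3(y)<4 .
\]
By Corollary~\ref{cor:types} and the case $n=7$, we have $m=8$ and $p\ge3$.
There are three types.

\subsection*{Type $(4,4;0)$}
Here $g=3$ and $e_1=2$, so $e_3\ge1$ as in Section~\ref{sec:56}. As $e_2\ge-2$,
we get $Q(y)\le(y-2)y^2-1<0$, a contradiction.

\subsection*{Type $(3,5;0)$}
Here $g=4$ and $e_1=0$, so
\[
Q=T_4-e_2T_2-e_3Y+\tbinom{e_2}2-e_4 .
\]
By~\eqref{eq:trace}, $0\le e_2\le2T_2(y)$. Hence $\binom{e_2}2\le e_2T_2(y)$,
and
\[
Q(y)\le T_4(y)-2y=\lambda^{-4}(\lambda^8-2\lambda^5-2\lambda^3+1)<0,
\]
a contradiction.

\subsection*{Type $(3,3;2)$}
Here $g=5$ and $e_1=0$. The next coefficients of $P$ are $a_2=-e_2$,
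$a_3=-e_3$, $a_4=\binom{e_2}2-e_4$ and $a_5=e_2e_3-e_5$. Since $T_5=T_2T_3-Y$,
\[
Q=(T_2-e_2)(T_3-e_3)+(a_4-1)Y-e_5 .
\]
The factor $T_3-e_3$ is negative at $y$, because $e_3\ge4$. If $-1\le e_2\le2$,
then $T_2(y)>e_2$ and $a_4\le1$, so $Q(y)<0$. Therefore $e_2\ge3$,
and~\eqref{eq:trace} gives $e_2\le6$. For these four values,
\begin{align*}
Q'(y)&=2y\,(T_3(y)-e_3)+3(y^2-1)(T_2(y)-e_2)+a_4-1\\
&<9\bigl(\tfrac52-e_2\bigr)+\tbinom{e_2}2-1<0 .
\end{align*}
This is impossible, since $y$ is the largest real root of the monic polynomial
$Q$.

We have shown that $\delta_n\ge\lambda_n$ for $3\le n\le8$.

\appendix

\section{Braids realizing the minimum}

All the examples are a rotation composed with a full twist on two adjacent
strands. They are known~\cite{HK,Venzke,KT}; we include the check for
completeness.

\begin{Lemma}\label{lem:examples}
Let $2\le q<N$ and $kq\equiv-1\pmod N$. The $N$-braid $\Delta^k\sigma_1^{-2}$
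is pseudo-Anosov, and its dilatation is the root greater than $1$ of
$X^N-2X^q-2X^{N-q}+1$. The punctures are poles, $\infty$ has $N-q$ prongs, the
centre of the disc is a fixed point with $q$ prongs, and there is no other
singularity. The same holds if the centre is punctured as well.
\end{Lemma}

\begin{proof}
We use the criterion of Bestvina and Handel~\cite[\S3]{BH}. Let a braid be
represented by a map of an embedded spine that permutes small loops around the
punctures. Two edge germs at a vertex are in the same \emph{gate} if some
iterate identifies them. Suppose that no iterate of an edge backtracks, that
the turns taken by these iterates connect all gates at each vertex, and that
the transition matrix of the edges other than the loops is irreducible, with
spectral radius $\lambda>1$. Then the braid is pseudo-Anosov with dilatation
$\lambda$. Inserting the turns as infinitesimal edges gives an invariant train
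track, whose complementary regions give the singularities.

Put the punctures at the vertices of a regular $N$-gon, so that $\Delta$ is the
rotation through $2\pi/N$. Join the centre to the loops by spokes
$s_1,\dots,s_N$, numbered modulo $N$ so that $\Delta^k(s_i)=s_{i+1}$. Then
$s_{i+q}$ is the clockwise neighbour of $s_i$, and we may take $\sigma_1^{-2}$
to be the clockwise full twist of the ends of $s_N$ and $s_q$. Let $x_i$ be the
path that runs out along $s_i$, clockwise around the loop, and back. The twist
followed by the rotation acts by
\[
s_q\mapsto x_1s_{q+1},\qquad s_N\mapsto x_1x_{q+1}s_1,\qquad
s_i\mapsto s_{i+1}\quad(i\ne q,N).
\]
At the centre there are $q$ gates, represented by $s_1,\dots,s_q$ and permuted
cyclically. The only turn there in these images is between $s_1$ and $s_{q+1}$.
It joins gate $1$ to gate $1-N$ modulo $q$. As $q\ge2$ is prime to $N$, no
iterate of this turn backtracks, and the iterates join the gates into a $q$-gon
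around the centre. At each loop, $x_i$ joins the spoke to both ends of the
loop, giving a pole. The twist is supported away from the centre, so the same
track serves when the centre is punctured.

The transition matrix is irreducible. A positive eigenvector $(\ell_i)$
satisfies $\lambda^q\ell_1=2\ell_1+\ell_{q+1}$ and
$\lambda^{N-q}\ell_{q+1}=3\ell_1+2\ell_{q+1}$. So
$(\lambda^q-2)(\lambda^{N-q}-2)=3$, which is the stated equation. The number of
prongs at $\infty$ follows from Gauss--Bonnet.
\end{proof}

It remains to recognize the braids of Theorem~\ref{thm:main}. We use the
relation $\Delta\sigma_i=\sigma_{i+1}\Delta$, and write $\sim$ for conjugacy.

For $n=3,4,7$ the braids are $\Delta\sigma_2^{-2}$, $\Delta\sigma_3^{-2}$ and
$\sigma_4^{-2}\Delta^2$. They are conjugate to those of
Lemma~\ref{lem:examples} with $(N,k,q)=(3,1,2)$, $(4,1,3)$ and $(7,2,3)$.

For $n=5$ the first braid is
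$\Delta\sigma_4^{-1}\Delta\sigma_3^{-1}=\Delta^2\sigma_3^{-2}$, which is the
case $(5,2,2)$. The second is the case $(5,3,3)$.

For $n=6$ put $E=\sigma_1\Delta$, the rotation through $2\pi/5$ about the first
puncture. Since $E^2=\sigma_1\sigma_2\Delta^2$, the braid is $\sigma_2^2E^2$.
Modulo the full twist $E^5$, its inverse is $E^3\sigma_2^{-2}$. This is the
case $(5,3,3)$ with the centre punctured.

For $n=8$, move the first letter to the end three times, using that $\Delta^8$
is central and that distant generators commute:
\[
\sigma_2^{-1}\sigma_1^{-1}\Delta^5\sim\sigma_7^{-1}\sigma_1^{-1}\Delta^5
\sim\sigma_4^{-1}\sigma_1^{-1}\Delta^5\sim\sigma_1^{-2}\Delta^5 .
\]
This is the case $(8,5,3)$.

In each case Lemma~\ref{lem:examples} gives the stratum and the polynomial of
the table, the latter multiplied by $X+1$ when $n=3,5,6$. This completes the
proof of Theorem~\ref{thm:main}.

\end{document}
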